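\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ip}[1]{\langle{#1}\rangle}
\newcommand{\eqr}[1]{Eq.~(\ref{#1})}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\NP}{N_{\rm Part}}
\newcommand{\NW}{N_{\rm Wave}}
\newcommand{\Sh}{\mathsf{H}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Optimal group theoretic complementarity\\ for large finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen Vaccaro's complementarity relation, which bounds the sum of the particle and wave
information of a state relative to a finite symmetry group $G$. We determine the boundary of the
true trade-off between the two for every finite group, up to an additive error that vanishes
uniformly as $|G|\to\infty$. The boundary depends only on the indices of the subgroups of $G$ and on
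which subgroups have quotients of prime order. For groups of prime order, a state that carries a
fraction $t$ of the largest possible particle information falls short of the system's information
capacity by at least $\min\{h_2(t),1-\ln2\}-o(1)$ nats, where $h_2$ is the binary entropy. The bound
holds for all states, representations and measurements. It is attained asymptotically by
superpositions of coset states and discrete Gaussians. The main step transfers Beckner's sharp
Fourier inequality from the real line to arbitrary finite groups.
\end{abstract}

\section{Introduction}

According to Bohr, a quantum system cannot display its particle and wave aspects fully at the same
time \cite{Bohr}. Wootters and Zurek \cite{WZ} and Englert \cite{Eng} made this quantitative for two
paths. Vaccaro \cite{V1,V2} extended it to any finite symmetry group by identifying particle nature
with asymmetry and wave nature with symmetry. For a state $\hat\rho$ in dimension $D$ her measures of
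the two satisfy
\begin{equation}\label{old}
 \NP(\hat\rho)+\NW(\hat\rho)\le\ln D-S(\hat\rho)\ ,
\end{equation}
where $S$ is the von Neumann entropy. Later work connected duality with entropic uncertainty
\cite{CKW} and gave a group theoretic relation in terms of success probabilities \cite{B18}. Bagan
{\em et al.} \cite{B16} obtained an entropic relation between coherence and path information which,
like \eqr{old}, rests on Holevo's theorem. Melo, Jim\'enez and Neves \cite{MJN} recently studied its
saturation for cyclically symmetric detector states and a family of measurements. They found that
non-trivial saturation requires a composite number of paths, and noted that the optimum over all
measurements is unknown. General remainder terms for Holevo's bound exist \cite{SW}, but they involve
a further optimization over channels. To our knowledge the size of the unavoidable shortfall in
\eqr{old} has not been determined for large groups, even cyclic ones.

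Here we determine it asymptotically for all finite groups. Three kinds of state explain the answer.
A state whose translates are orthogonal and labelled by the cosets of a subgroup $H$ saturates
\eqr{old}, with $\NP=\ln[G:H]$. A Gaussian on a cyclic quotient $K/H$ reaches the values of $\NP$
between $\ln[G:K]$ and $\ln[G:H]$ at a cost of
\begin{equation}
 c=1-\ln2\approx0.307\ ,
\end{equation}
which is the constant in the entropic uncertainty relation on the line \cite{Beck,BBM}. Finally,
superposing two such states with weights $1-t$ and $t$ interpolates between them at an extra cost of
$h_2(t)=-t\ln t-(1-t)\ln(1-t)$. We prove that for large groups no state does better than the best of
these.

To express this, let $\ell=\ln|G|$ and define
\begin{equation}\label{kappa}
 \kappa_G(x)=\begin{cases}
 0 & \text{if } x=\ln[G:H]\text{ for some subgroup }H,\\
 c & \text{if not, but }\ln[G:K]<x<\ln[G:H]\text{ for some subgroups}\\
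   & \quad H\lhd K\text{ with }K/H\text{ of prime order},\\
 \infty & \text{otherwise.}
 \end{cases}
\end{equation}
For $0\le a\le\ell$ let
\begin{equation}\label{delta}
 \delta_G(a)=\inf\big\{h_2(t)+(1-t)\kappa_G(x):\ a=(1-t)x+ty,\ \ 0\le t\le\tfrac12,\ \
 y\in\{0,\ell\}\big\}\ .
\end{equation}
Taking $\{x,y\}=\{0,\ell\}$ shows that $\delta_G(a)\le h_2(a/\ell)\le\ln2$. We show that {\it the
least value of $\ln D-\NP-\NW$ among states with $\NP=a$ is $\delta_G(a)+o(1)$, uniformly in $G$ and
$a$ as $|G|\to\infty$.} Section 2 constructs the optimal states, Section 3 proves the Fourier
inequality that we need, and Section 4 derives the complementarity relation.

\section{Information theoretic deficit}

We use the measures of Ref.~\cite{V1}. Let $G$ have identity $e$ and a unitary representation
$\hat T_g$ on a space ${\cal H}$ of dimension $D$, and write
\begin{equation}
 \hat\sigma={\cal G}[\hat\rho]=\frac1{|G|}\sum_{g\in G}\hat T_g\hat\rho\hat T_g^\dagger\ .
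\end{equation}
For the particle nature, party A sends $\hat T_g\hat\rho\hat T_g^\dagger$ with $g$ uniformly
distributed. Party B makes a measurement, obtains outcome $k$ with probability $p_k$, and has the
posterior distribution $Q(g|k)$. With $\Sh$ denoting Shannon entropy,
\begin{equation}\label{NP}
 \NP(\hat\rho)=\max_{\rm measurements}\Big[\ell-\sum_kp_k\Sh\big(Q(\cdot|k)\big)\Big]\ .
\end{equation}
The wave nature $\NW(\hat\rho)$ is the most information that A can send using equiprobable unitary
conjugates of $\hat\sigma$. Holevo's theorem bounds it by $\ln D-S(\hat\sigma)$. This value is reached
when A permutes an eigenbasis of $\hat\sigma$ cyclically and B measures in that basis. The {\it
deficit} is therefore
\begin{equation}
 \Delta(\hat\rho)\equiv\ln D-\NP(\hat\rho)-\NW(\hat\rho)=S(\hat\sigma)-\NP(\hat\rho)\ ,
\end{equation}
and \eqr{old} says that $\Delta\ge S(\hat\rho)$.

To prove uniform asymptotic statements it suffices to treat an arbitrary sequence of groups $G=G_n$
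with $|G_n|\to\infty$. We usually suppress the index $n$. We fix a non-principal ultrafilter on the
indices and take $\lim$ and $o(\cdot)$ along it. Assertions are meant for almost all $n$, that is, for
a set of indices in the ultrafilter. ``Fixed'' quantities and the constants in $O(\cdot)$ do not
depend on $n$, and $u\asymp v$ means $u=O(v)$ and $v=O(u)$. The {\it type} of a real sequence $x$ is
\begin{equation}
 \kappa=\lim_{R\to\infty}\ \lim\ \min_{|x'-x|\le R}\kappa_G(x')\ \in\{0,c,\infty\}\ .
\end{equation}
Thus $\kappa_G(x')=\kappa$ for some $x'=x+O(1)$.

We first construct, for any $x$ with $\kappa_G(x)<\infty$, a pure state with
\begin{equation}\label{block}
 \NP=x+O(1)\ ,\qquad\Delta\le\kappa_G(x)+o(1)\ .
\end{equation}
The coset state $\ket H$ in the permutation representation on $G/H$ has $\NP=\ln[G:H]$ and
$\Delta=0$. This settles type $0$. Otherwise there are subgroups $H\lhd K$ with
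$K/H\cong\mathbb Z_p$ and $x=\ln[G:K]+\ln u$, where both $u$ and $v=p/u$ tend to infinity. Consider
the normalized function on $\mathbb Z_p$ and its discrete Fourier transform
\begin{equation}
 \psi(j)\propto\sum_{m\in\mathbb Z}\ee^{-\pi(j+mp)^2/v^2}\ ,\qquad
 \tilde\psi(j)\propto\sum_{m\in\mathbb Z}\ee^{-\pi(j+mp)^2/u^2}\ ,
\end{equation}
where the second formula follows by Poisson summation. For $|j|\le p/2$ the ratio of the first sum to
its $m=0$ term is bounded, and it tends to $1$ for $j=O(v)$. The same holds for the second sum with
$u$ in place of $v$. Dominated convergence of Riemann sums then gives
$\Sh(|\psi|^2)=\ln v+c/2+o(1)$ and $\Sh(|\tilde\psi|^2)=\ln u+c/2+o(1)$. Extend $\psi$ by zero from
$K/H$ to $G/H$. Its translates by different left cosets of $K$ are orthogonal, and B may measure in
the coset basis. Hence
\begin{align}
 S(\hat\sigma)&=\ln[G:K]+\Sh(|\tilde\psi|^2)=x+c/2+o(1)\ ,\\
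 \NP&\ge\ln[G:H]-\Sh(|\psi|^2)=x-c/2+o(1)\ ,
\end{align}
which proves \eqr{block}.

Next take pure states $\psi_0,\psi_1$ with particle natures $N_0,N_1$ and bounded deficits
$\Delta_0,\Delta_1$. Form $\sqrt{1-t}\,\psi_0\oplus\sqrt t\,\psi_1$ in the direct sum of the
representations. B can first measure which summand is occupied, so $\NP\ge(1-t)N_0+tN_1$. Deleting the
off-diagonal blocks of $\hat\sigma$ cannot lower its entropy, so
$S(\hat\sigma)\le h_2(t)+(1-t)S(\hat\sigma_0)+tS(\hat\sigma_1)$. Thus
\begin{equation}\label{mix}
 \NP=(1-t)N_0+tN_1+O(1)\ ,\qquad\Delta\le h_2(t)+(1-t)\Delta_0+t\Delta_1\ .
\end{equation}
Choose $t,x,y$ within $o(1)$ of the infimum in \eqr{delta}. Superposing the state in \eqr{block} with
the coset state that has $\NP=y$ gives $\NP=a+O(1)$ and $\Delta\le\delta_G(a)+o(1)$.

We can make $\NP$ exactly $a$, because for each $G$ it is a continuous function of the state. If
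$0<\lim a/\ell<1$, superpose once more with the coset state that has $\NP=0$ or $\ell$, whichever lies
on the other side of $a$. By \eqr{mix} the value $a$ is reached at a weight $O(1/\ell)$, which costs
$o(1)$. If $\lim a/\ell$ is $0$ or $1$, superpose those two coset states directly. The value $a$ is
then reached at a weight $t$ with $h_2(t)=o(1)$.

Finally, for a pure state both $\NP$ and $\Delta$ depend only on the Gram matrix $\Gamma$ of its
orbit. The vector $\Gamma^{1/2}\ket e$ in the left regular representation has the same Gram matrix. We
conclude that {\it for every $a\in[0,\ell]$ the regular representation contains a pure state with
$\NP=a$ and}
\begin{equation}\label{attain}
 \Delta\le\delta_G(a)+o(1)\ .
\end{equation}

\section{Fourier inequality at a single scale}

The best constant in the Hausdorff--Young inequality on a finite group is $1$, because of its
subgroups. Fournier \cite{Four} showed that the constant drops below $1$ on unimodular groups without
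compact open subgroups. We need a sharp analogue for finite groups that merely lack subgroups of a
given size.

Let $x$ have type $\kappa$ and put $s=|G|\ee^{-x}$. Then $\kappa=0$ exactly when $G$ has a subgroup of
order $\asymp s$. Fix $0<\theta\le\frac12$ and set
\begin{equation}\label{B}
 q=\frac2{1+\theta}\ ,\quad q'=\frac2{1-\theta}\ ,\quad B^2=\frac{q^{1/q}}{(q')^{1/q'}}\ ,\qquad
 C_0=1\ ,\quad C_c=B^2\ ,\quad C_\infty=0\ .
\end{equation}
Expanding in $\theta$ gives $-\theta^{-1}\ln B^2\to c$ as $\theta\to0$.

We call a matrix on $\mathbb C^G$ {\it invariant} if it commutes with left translations. To a function
$f$ on $G$ we associate the invariant matrix $M_f(g,h)=f(h^{-1}g)/s$, which plays the role of its
Fourier transform. We write $\|M\|$ for the operator norm, $\ip{f,f'}=\sum_g\overline{f(g)}f'(g)$, and
\[
 |f|_r=\Big(\sum_g|f(g)|^r\Big)^{1/r},\quad\|f\|_r=s^{-1/r}|f|_r\ ,\quad
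 \tau=\frac s{|G|}\tr\ ,\quad\|M\|_r=\tau(|M|^r)^{1/r}.
\]
Then $\|M_f\|_2=\|f\|_2$ and $\|M_f\|\le\|f\|_1$. Direct calculation gives
\begin{equation}\label{prod}
 M_fM_{f'}^\dagger=M_u\ ,\qquad u(z)=\frac1s\sum_g\overline{f'(g)}f(gz)\ .
\end{equation}
The columns of $M_f$ are the left translates of $f/s$. So for any positive invariant $\Phi$,
\begin{equation}\label{dict}
 \tau\big(M_fM_f^\dagger(\Phi/s)^\theta\big)=\frac{\ip{f,\Phi^\theta f}}{s^{1+\theta}}\ ,\qquad
 \tau(\Phi/s)=\Phi(e,e)\ ,\qquad\|f\|_q^2=\frac{|f|_q^2}{s^{1+\theta}}\ .
\end{equation}
We say that $f$ has {\it scale} $s$ if $\max|f|=O(1)$ and its support has $O(s)$ points. We shall
prove that {\it if $\kappa\ne0$, every $f$ of scale $s$ satisfies}
\begin{equation}\label{HY}
 \lim\|M_f\|_{q'}^2\le C_\kappa\lim\|f\|_q^2\ .
\end{equation}

The proof uses four known theorems. A $k$-approximate group is a finite set $A=A^{-1}\ni e$ such that
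$A^2$ is covered by $k$ left translates of $A$. Below, $k'$ depends only on $k$.
\begin{enumerate}
\item[(a)] Beckner's inequality \cite{Beck}. On the real line, the Fourier transform with kernel
$\ee^{-2\pi i\omega t}$ has norm $B$ from $L^q$ to $L^{q'}$.
\item[(b)] The non-commutative Balog--Szemer\'edi--Gowers theorem \cite[Sec.~5]{Tao}. If
$g_1^{-1}g_2=g_3^{-1}g_4$ has at least $|E|^3/k$ solutions in a finite non-empty set $E$, there are a
$k'$-approximate group $A$ and an element $y$ with $|A|\le k'|E|$ and $|E\cap Ay|\ge|E|/k'$.
\item[(c)] The Breuillard--Green--Tao theorem \cite[Thm.~1.6]{BGT}. For a $k$-approximate group $A$
there are subgroups $H\lhd K$ such that $K/H$ is nilpotent, $H\subseteq A^4$, and $A$ is covered by
$k'$ left cosets of $K$.
\item[(d)] A locally compact group has a compact open subgroup or a closed subgroup isomorphic to
$\mathbb R$. The first holds by van Dantzig's theorem if the identity component is compact. Otherwise
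the second holds by the structure theorem for connected groups \cite{Iwa}, \cite[Sec.~4.13]{MZ}.
\end{enumerate}
We also use a weighted pinching inequality. Let $\Phi\ge0$, let the orthogonal projectors $P_j$ sum
to the identity, and let $\mu_j>0$ with $\sum_j\mu_j\le1$. The triangle and Cauchy--Schwarz
inequalities give $\|\Phi^{1/2}v\|^2\le\sum_j\|\Phi^{1/2}P_jv\|^2/\mu_j$ for every vector $v$. The
power $\theta$ is operator monotone, and so
\begin{equation}\label{pinch}
 \Phi^\theta\le\sum_j\mu_j^{-\theta}(P_j\Phi P_j)^\theta\ .
\end{equation}

\subsection{Localizing the support}

Let $f_E$ be the restriction of $f$ to a subset $E$ of its support, and suppose that
$\lim\|M_{f_E}\|_{q'}>\eta$ for a fixed $\eta>0$. Since $2<q'\le4$ and $\|M_{f_E}\|_2=O(1)$,
H\"older's inequality bounds $\|M_{f_E}\|_4$ away from zero. By \eqr{prod}, $\|M_{f_E}\|_4^4$ is at
most $O(s^{-3})$ times the number of solutions counted in (b). That number is at most
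$|E|^3=O(s^3)$, so $|E|\asymp s$ and (b) applies. It gives an $O(1)$-approximate group $A$ and an
element $y$ with
\begin{equation}\label{BSG}
 |A|\asymp s\ ,\qquad|E\cap Ay|\ge\eta's\ ,
\end{equation}
where $\eta'>0$ is fixed and does not depend on $E$.

This settles $\kappa=\infty$. Indeed, if $\lim\|M_f\|_{q'}>0$, then applying (c) to $A$ gives
$|H|=O(s)$ and $s=O(|K|)$. So $x$ lies within $O(1)$ of the interval from $\ln[G:K]$ to $\ln[G:H]$. A
composition series of $K/H$ has factors of prime order, so $\kappa_G\le c$ on that interval, and
hence $\kappa\le c$.

Now let $\kappa=c$ and suppose that $f$ violates \eqr{HY}. Fix $\eta>0$ and start with $E$ equal to the
support of $f$. If $\lim\|M_{f_E}\|_{q'}>\eta$, take $A$ as in \eqr{BSG}. Choose $y_1,y_2,\ldots$ in
turn so that $Ay_j$ contains as many as possible, say $m_js$, of the points of $E$ not yet covered.
The numbers $\lim m_j$ are non-increasing and summable, so $j\lim m_{j+1}\to0$ as $j\to\infty$. For
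fixed $j$ put $E'=E\cap A\{y_1,\ldots,y_j\}$ and $E''=E\setminus E'$. The triangle inequality for
$M_{f_E}M_{f_E}^\dagger$ gives
\begin{equation}
 \|M_{f_E}\|_{q'}^2\le\|M_{f_{E'}}\|_{q'}^2+\|M_{f_{E''}}\|_{q'}^2+2\|M_u\|_{q'/2}\ ,\qquad
 M_u=M_{f_{E''}}M_{f_{E'}}^\dagger\ .
\end{equation}
Every set $E'z$ meets $E''$ in at most $jm_{j+1}s$ points. Hence $\max|u|=O(jm_{j+1})$ by \eqr{prod},
and $\|M_u\|_2^2\le\max|u|\,\|f\|_1^2=O(jm_{j+1})$, with constants independent of $j$. Also
$\|M_u\|_1\le\|f\|_2^2$ and $1<q'/2\le2$. By H\"older's inequality we can therefore make
$\lim\|M_u\|_{q'/2}$ as small as we please by taking $j$ large.

We repeat this with $E''$ in place of $E$, until $\lim\|M_{f_E}\|_{q'}\le\eta$. Each step removes at
least $\eta's$ points, so the number of steps is bounded in advance, and the cross terms can be made
to total at most $\eta$. The removed pieces $f_i$ have disjoint supports and $q<2$, so
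\begin{equation}
 \lim\|M_f\|_{q'}^2\le\sum_i\lim\|M_{f_i}\|_{q'}^2+\eta+\eta^2\ ,\qquad
 \sum_i\|f_i\|_q^2\le\|f\|_q^2\ .
\end{equation}
For small $\eta$ one of the pieces must also violate \eqr{HY}. We may thus assume that $f$ is
supported on a set $AY$ with $A$ as in \eqr{BSG} and $|Y|=O(1)$.

Apply the same argument to $\overline{f(g^{-1})}$, whose matrix is $M_f^\dagger$. We may then also
assume that $f$ is supported on a set $Y'A'$, with $A'$ and $Y'$ of the same kind. Deleting the
intersections $Ay\cap y'A'$ of size $o(s)$ changes neither side of \eqr{HY}, since
$\|M_{f'}\|_{q'}\le\max\{\|f'\|_1,\|f'\|_2\}$ for any $f'$. Let $F$ be the union of the remaining
intersections, so that $|F|\asymp s$, and put $\Sigma=F^{-1}F$.

For one such intersection $E=Ay\cap y'A'$, take a maximal set $U\subseteq A^2y$ for which the sets
$gE^{-1}$, $g\in U$, are disjoint. They lie in $A^3$, so $|U|=O(1)$. Maximality gives
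$AE\subseteq A^2y\subseteq UE^{-1}E\subseteq UA'^2$. Hence $AF$ is covered by $O(1)$ left translates of
$A'$. The same argument for $E^{-1}$ shows that $A'F^{-1}$ is covered by $O(1)$ left translates of
$A$. Thus $A'\Sigma$ is covered by $O(1)$ left translates of $A'$, and by induction
\begin{equation}\label{growth}
 |\Sigma^m|\asymp s\quad\text{for every fixed }m\ge1\ .
\end{equation}

\subsection{The limiting group}

Put $V=M_fM_f^\dagger$ and $r=q'/2$. Then $1+r\theta=r$, both $\|V\|$ and $\tau(V)$ are $O(1)$, and
$\lim\tau(V^r)>0$. Let $P$ be a fixed real polynomial with $P(0)=0$ that approximates $z^{(r-1)/2}$
uniformly on a fixed interval $[0,z_0]$ containing the spectrum of $V$. Set
\begin{equation}
 \Phi=sP(V)VP(V)\ ,\qquad\Phi(g,h)=\varphi(g^{-1}h)\ ,\qquad\varphi_0=\lim\varphi(e)\ .
\end{equation}
As the approximation improves, both $\varphi_0$ and $\lim\tau(V(\Phi/s)^\theta)$ tend to
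$\lim\tau(V^r)$. In particular we may take $\varphi_0>0$. It suffices to prove for each such $P$ that
\begin{equation}\label{goal}
 \lim\frac{\ip{f,\Phi^\theta f}}{|f|_q^2}\le B^2\varphi_0^\theta\ .
\end{equation}
For then \eqr{dict} gives $\lim\tau(V^r)^{1-\theta}\le B^2\lim\|f\|_q^2$. This is \eqr{HY}, contrary to
our supposition.

By \eqr{prod} there is a fixed $d$ such that the $(g,h)$ entries of $\Phi$ and $P(V)$ vanish unless
$g^{-1}h\in\Sigma^d$. Moreover $\Phi$ is the Gram matrix of the vectors $\xi_g=M_f^\dagger\zeta_g$,
where $\zeta_g=\sqrt s\,P(V)\ket g$. For $g\in\Sigma^m$ the vector $\zeta_g$ is supported on
$\Sigma^{m+d}$, and its squared length is $\tau(P(V)^2)=O(1)$. Each column of $M_f^\dagger$ has squared
length $O(1/s)$. By \eqr{growth} its restriction to vectors supported on $\Sigma^{m+d}$ has
Hilbert--Schmidt norm $O(1)$. That restriction is therefore within $\epsilon$, in operator norm, of an
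operator of rank $O(\epsilon^{-2})$. It follows that for fixed $m$ and $\epsilon$ the set
$\{\xi_g:g\in\Sigma^m\}$ is covered by $O(1)$ balls of radius $\epsilon$.

Let $\Lambda_m$ be the set of sequences $g=(g_n)$ with $g_n\in\Sigma_n^m$, where sequences that agree
for almost all $n$ are identified. The union $\Lambda$ of the $\Lambda_m$ is a group, and
$\lim\varphi$ is a positive definite function on it. The GNS construction gives a unitary
representation $\pi$ of $\Lambda$ with a cyclic vector $\xi$ such that
\begin{equation}
 \ip{\pi(g)\xi,\pi(h)\xi}=\lim\ip{\xi_{g_n},\xi_{h_n}}\ .
\end{equation}
Let $L$ and $L_m$ be the closures of $\pi(\Lambda)$ and $\pi(\Lambda_m)$ in the unitary group with the
strong operator topology. By the covering property each set $\pi(\Lambda_m)\xi$ is totally bounded.
Since $\Lambda_m\Lambda_{m'}=\Lambda_{m+m'}$ and $\xi$ is cyclic, so is $\pi(\Lambda_m)v$ for every
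vector $v$. As $\Lambda_m$ is closed under inversion, Tychonoff's theorem shows that $L_m$ is compact.

The function $\phi(U)=\ip{\xi,U\xi}$ is continuous on $L$, and $\Omega=\{U:\phi(U)\ne0\}$ is an open
neighbourhood of the identity. We have $\pi^{-1}(\Omega)\subseteq\Lambda_d$, and so by density
$\Omega\subseteq L_d$. Thus $L$ is locally compact and $\phi$ has compact support.

We claim that $L$ has no compact open subgroup. Suppose that $J$ is one. It is covered by finitely
many sets $\pi(g)\Omega$, so $\pi^{-1}(J)\subseteq\Lambda_m$ for some $m$. As $J$ is open and $\xi$ is
cyclic, there are $\epsilon>0$ and finitely many $h^j\in\Lambda$ for which the left-invariant
pseudometric
\[
 \mathrm{dist}(U,U')=\max_j\|(U-U')\pi(h^j)\xi\|
\]
has its ball of radius $3\epsilon$ about the identity inside $J$. Choose finitely many
$g^i\in\pi^{-1}(J)$ whose images are $\epsilon$-dense in $J$, and define
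\[
 H_n=\big\{g\in\Sigma_n^m:\ \min_i\max_j\|\xi_{gh^j_n}-\xi_{g^i_nh^j_n}\|<2\epsilon\big\}\ .
\]
An element of $\pi^{-1}(J)$ has $g_n\in H_n$ for almost all $n$. Conversely, if $g_n\in H_n$ for
almost all $n$, then $\mathrm{dist}(\pi(g),\pi(g^i))\le2\epsilon$ for some $i$, and so $\pi(g)\in J$.
Hence $H_n$ is a subgroup for almost all $n$, since a sequence of pairs violating closure would
violate closure in $\pi^{-1}(J)$. The compact set $L_1$ is covered by finitely many cosets $\pi(g)J$,
and by the same reasoning $\Sigma_n$ is covered by $O(1)$ cosets of $H_n$. With \eqr{growth} this gives
$|H_n|\asymp s$, contradicting $\kappa\ne0$.

By (d), there is therefore an isomorphism $\gamma$ from $\mathbb R$ onto a closed subgroup of $L$.

\subsection{Transfer from the real line}

For fixed $\epsilon>0$ consider the positive banded Toeplitz operator
$\Psi(k,l)=\phi(\gamma((l-k)\epsilon))$, with $k,l\in\mathbb Z$. Its symbol $\alpha\ge0$ on
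$[-\frac12,\frac12]$ satisfies
\begin{equation}\label{symbol}
 \int\alpha\,d\omega=\varphi_0\ ,\qquad
 \int\alpha\,(1-\cos2\pi\omega)\,d\omega=\varphi_0-{\rm Re}\,\phi(\gamma(\epsilon))\ .
\end{equation}
Let $v$ be a finitely supported sequence with Fourier series $\tilde v$. The step function equal to
$v_k$ on $[k-\frac12,k+\frac12)$ has $L^q$ norm $|v|_q$ and Fourier transform $\chi\tilde v$, where
$\chi(\omega)=\sin(\pi\omega)/(\pi\omega)$. H\"older's inequality and (a) give
\begin{equation}
 \ip{v,\Psi^\theta v}=\int\alpha^\theta|\tilde v|^2d\omega
 \le\Big(\int\alpha\,\chi^{-2/\theta}d\omega\Big)^\theta B^2|v|_q^2\ .
\end{equation}
On $[-\frac12,\frac12]$ the function $\chi^{-2/\theta}-1$ is at most a constant multiple of
$1-\cos2\pi\omega$. Given $\eta>0$, we can thus use \eqr{symbol} to fix $\epsilon$ so small that
\begin{equation}\label{line}
 \ip{v,\Psi^\theta v}\le(B^2\varphi_0^\theta+\eta)|v|_q^2\ .
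\end{equation}

As $L_1$ is compact, there is a $k_0$ with $\gamma(k\epsilon)\notin L_1$ for $|k|\ge k_0$. The
truncations $\Psi_N$ of $\Psi$ to $|k|,|l|\le N$ are uniformly bounded and converge strongly to $\Psi$,
so $\Psi_N^\theta\to\Psi^\theta$ strongly. Fix $N\ge k_0$ so that \eqr{line} holds for $\Psi_N$, with
$2\eta$ in place of $\eta$, for all $v$ supported on $|k|<k_0$. Now choose $b\in\Lambda$ with $\pi(b)$
so close to $\gamma(\epsilon)$ that, for almost all $n$,
\begin{enumerate}
\item[(i)] $b^k\ne e$ for $0<|k|\le2N$;
\item[(ii)] $b^k\notin\Sigma$ for $k_0\le|k|\le2N$;
\item[(iii)] the matrix $\varphi(b^{l-k})$, $|k|,|l|\le N$, satisfies \eqr{line}, with $3\eta$ in place
of $\eta$, for all $v$ supported on $|k|<k_0$.
\end{enumerate}

Take a maximal family of disjoint segments $\{gb^k:|k|\le N\}$ with centres $g\in F$. By maximality
each $g'\in F$ equals $gb^k$ for one of the centres $g$ and some $|k|\le2N$. Then $b^k\in\Sigma$, so
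$|k|<k_0$ by (ii). Thus $f$ is a sum of non-zero pieces $f_j$, each supported on the part $|k|<k_0$ of
its own segment. By (i), the compression of $\Phi$ to each segment is the matrix in (iii).

We apply \eqr{pinch} to these segments with $\mu_j=|f_j|_q^q/|f|_q^q$. The rest of $G$ forms one more
block, on which $f$ vanishes, so its weight can be sent to zero. Since $2-q\theta=q$,
\begin{equation}
 \ip{f,\Phi^\theta f}\le(B^2\varphi_0^\theta+3\eta)\sum_j\mu_j^{-\theta}|f_j|_q^2
 =(B^2\varphi_0^\theta+3\eta)|f|_q^2\ .
\end{equation}
Letting $\eta\to0$ proves \eqr{goal} and completes the proof of \eqr{HY}.

\subsection{Operator form}

Let $\Gamma\ge0$ act on $\mathbb C^G\otimes{\cal H}$ and commute with left translations of the first
factor. Let $\beta\ge0$ be a function on $G$ with $\sum_g\beta(g)\le1$, regarded as a diagonal
operator, and write
\begin{equation}
 [\Gamma]_\beta=\|\beta^{\theta/2}\Gamma^\theta\beta^{\theta/2}\|\ .
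\end{equation}
Apply \eqr{pinch} to the points of $G$ with weights $\beta$, using continuity if $\beta$ has zeros.
This gives
\begin{equation}\label{easy}
 [\Gamma]_\beta\le\|\Gamma(e,e)\|^\theta\ .
\end{equation}
Now suppose that $\|\Gamma\|=O(s)$, that $\Gamma$ has rank $O(|G|/s)$, that $w=\tr\Gamma(e,e)\le1$, and
that the non-zero values of $\beta$ are uniformly $\asymp1/s$. We show that
\begin{equation}\label{op}
 \lim\,[\Gamma]_\beta\le C_\kappa\lim w^\theta\ .
\end{equation}
For $\kappa=0$ this follows from \eqr{easy}, so let $\kappa\ne0$.

First let ${\cal H}=\mathbb C$. The entries of $\Gamma^\theta$ are bounded by
$\tr\Gamma^\theta/|G|=O(s^{\theta-1})$. So the entries of
$\beta^{\theta/2}\Gamma^\theta\beta^{\theta/2}$ are $O(1/s)$ and are confined to $O(s)$ rows and
columns. We may assume $\lim[\Gamma]_\beta>0$. The eigenvalue equation then shows that a top unit
eigenvector $v$ has entries $O(s^{-1/2})$. Hence $f=s^{(1+\theta)/2}\beta^{\theta/2}v$ has scale $s$,
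and $\|f\|_q=|\beta^{\theta/2}v|_q\le1$ by H\"older's inequality. By \eqr{dict} and H\"older's
inequality for $\tau$,
\[
 [\Gamma]_\beta=\tau\big(M_fM_f^\dagger(\Gamma/s)^\theta\big)\le\|M_f\|_{q'}^2\,w^\theta\ ,
\]
and \eqr{HY} gives \eqr{op}.

In general let $r_1\ge r_2\ge\cdots$ be the eigenvalues of $\Gamma(e,e)$, padded with zeros if
necessary. Fix $m$ and split ${\cal H}$ into the first $m$ eigenvectors and their complement. The first
$m$ compressions of $\Gamma$ obey the same norm and rank bounds, so the scalar case applies to them.
The last has $[\,\cdot\,]_\beta\le m^{-\theta}$ by \eqr{easy}. Use \eqr{pinch} with weights
$(r_j+m^{-2})/z$ and $m^{-1/2}/z$, where $z=w+m^{-1}+m^{-1/2}$. We find
$\lim[\Gamma]_\beta\le\max\{C_\kappa,m^{-\theta/2}\}\lim z^\theta$, and $m\to\infty$ gives \eqr{op}.

\section{Optimal complementarity}

We now bound the deficit of an arbitrary sequence of states. Define
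$W:{\cal H}\to\mathbb C^G\otimes{\cal H}$ and $\Gamma$ by
\begin{equation}
 W=\sum_g\ket g\otimes\hat\rho^{1/2}\hat T_g^\dagger\ ,\qquad\Gamma=WW^\dagger\ .
\end{equation}
Then $W^\dagger W=|G|\hat\sigma$, so $\Gamma/|G|$ and $\hat\sigma$ have the same non-zero eigenvalues.
Pick an eigenvector of $\hat\sigma$ with probability equal to its eigenvalue $\lambda$, and let
$X=-\ln\lambda$. The mean of $X$ is $S(\hat\sigma)$. Let $x$ be a median of $X$, let $\kappa$ be its
type, and put $s=|G|\ee^{-x}$.

Fix $R>0$ and divide the spectrum into the sectors
\[
 (-):\ X<x-3R\ ,\qquad(0):\ |X-x|\le R\ ,\qquad(+):\ X>x+3R\ ,
\]
and a remainder $(*)$. Let $w_i$ be their probabilities and $\hat\Pi_i$ the corresponding spectral
projectors of $\hat\sigma$. These projectors commute with every $\hat T_g$. The spectral pieces
$\Gamma_i=W\hat\Pi_iW^\dagger$ of $\Gamma$ are therefore invariant, and $\tr\Gamma_i(e,e)=w_i$. Put
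$\bar w_i=\lim_{R\to\infty}\lim w_i$. Since $w_*(R)=w_0(3R)-w_0(R)$ and $x$ is a median,
\begin{equation}\label{weights}
 \bar w_*=0\ ,\qquad\bar w_-+\bar w_0+\bar w_+=1\ ,\qquad\bar w_\pm\le\tfrac12\ .
\end{equation}
We rescale the sectors by fixed numbers $\nu_i>0$ satisfying
\begin{equation}\label{nu}
 \nu_\pm\bar w_\pm\le1\ ,\qquad C_\kappa(\nu_0\bar w_0)^\theta\le1\ ,
\end{equation}
and set $\Gamma'=\nu_-\Gamma_-+\nu_0\Gamma_0+\nu_+\Gamma_++\Gamma_*$. Let $\Xi$ be the maximum of
$[\Gamma']_\beta$ over probability distributions $\beta$ on $G$.

The quantity $\Xi$ limits what B can learn. Refining a measurement loses no information, so we may
take its elements to be $\ket{m_k}\bra{m_k}$. For $p_k>0$ the unit vectors
$\ket{f_k}=W\ket{m_k}/\sqrt{|G|p_k}$ lie in the range of $\Gamma'$ and satisfy
\begin{equation}\label{fk}
 \|f_k(g)\|^2=Q(g|k)\ ,\qquad\sum_kp_k\ket{f_k}\bra{f_k}=\Gamma/|G|\ .
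\end{equation}
For every strictly positive distribution $\beta$ we have $(\Gamma')^\theta\le\Xi\beta^{-\theta}$. Add a
vanishing multiple of the identity to both sides and use the operator monotonicity of the logarithm.
This gives $\bra{f_k}\ln\Gamma'\ket{f_k}\le\theta^{-1}\ln\Xi-\sum_gQ(g|k)\ln\beta(g)$. We let
$\beta\to Q(\cdot|k)$ and average over $k$. By \eqr{fk} the left side averages to
$\ell-S(\hat\sigma)+\sum_iw_i\ln\nu_i$, where $i$ runs over $-,0,+$. Comparison with \eqr{NP} shows
that
\begin{equation}\label{ent}
 \Delta\ge\sum_iw_i\ln\nu_i-\theta^{-1}\ln\Xi\ .
\end{equation}

To estimate $\Xi$, split a maximizing $\beta$ into parts $\beta_-,\beta_0,\beta_+$ according to whether
$s\beta(g)$ is below, inside or above the interval $[\ee^{-2R},\ee^{2R}]$. The non-zero eigenvalues of
$\Gamma$ are $s\ee^{x-X}$. So for $i\ne j$ the products of a non-zero value of $\beta_j$ with a
non-zero eigenvalue of $\Gamma_i$ are either all at most $\ee^{-R}$ or all at least $\ee^R$. In the
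first case $\|\beta_j^{\theta/2}\Gamma_i^{\theta/2}\|\le\ee^{-\theta R/2}$. In the second case we
write, with inverses taken on supports,
\[
 \beta_j^{\theta/2}\Gamma_i^{\theta/2}
 =\beta_j^{-(1-\theta)/2}\big(\beta^{1/2}\Gamma^{1/2}\big)\Gamma_i^{-(1-\theta)/2}\ .
\]
As $\|\beta^{1/2}\Gamma^{1/2}\|^2\le\tr(\beta\Gamma)=1$ and $\theta\le\frac12$, the same bound follows.
The three terms with $i=j$ have orthogonal ranges and orthogonal supports. Using \eqr{easy} for
$\Gamma_*$, we obtain
\begin{equation}\label{Xi}
 \Xi^{1/2}=\|\beta^{\theta/2}(\Gamma')^{\theta/2}\|
 \le\max_i\big(\nu_i^\theta[\Gamma_i]_{\beta_i}\big)^{1/2}+w_*^{\theta/2}
 +6\,\ee^{-\theta R/2}\max_i\nu_i^{\theta/2}\ .
\end{equation}
Here $[\Gamma_\pm]_{\beta_\pm}\le w_\pm^\theta$ by \eqr{easy}. The non-zero eigenvalues of $\Gamma_0$ are
$\asymp s$ and $\tr\Gamma_0\le|G|$, so \eqr{op} applies to $[\Gamma_0]_{\beta_0}$. Equations
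(\ref{weights}), (\ref{nu}) and (\ref{Xi}) now give $\limsup_{R\to\infty}\lim\Xi\le1$, and \eqr{ent}
becomes $\lim\Delta\ge\sum_i\bar w_i\ln\nu_i$. We take the $\nu_i$ as large as \eqr{nu} allows and then
let $\theta\to0$. With the convention $0\cdot\infty=0$, the result is
\begin{equation}\label{sector}
 \lim\Delta\ge\Sh(\bar w_-,\bar w_0,\bar w_+)+\bar w_0\kappa\ .
\end{equation}
Thus {\it a state pays both for spreading the spectrum of ${\cal G}[\hat\rho]$ over several scales and
for using a scale at which $G$ has no subgroup.}

It remains to compare this with $\delta_G(a)$, where $a=\NP(\hat\rho)$. As $\delta_G\le\ln2$, we may
assume $\lim\Delta<\ln2$. If $\bar w_0\le\frac12$, all three weights would be at most $\frac12$ and
their entropy at least $\ln2$. So $t=1-\bar w_0$ is less than $\frac12$, the type $\kappa$ is finite,
and
\begin{equation}\label{two}
 \lim\Delta\ge h_2(t)+(1-t)\kappa\ .
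\end{equation}
By \eqr{old} we also have $S(\hat\rho)\le\ln2$. The function $\ln(1+1/z)=\int_0^1(z+u)^{-1}du$ is
operator decreasing, and $|G|\hat\sigma\ge\hat\rho$. The mean of $\max\{X-\ell,0\}$ is therefore at most
\[
 \tr\hat\sigma\ln\Big(1+\frac1{|G|\hat\sigma}\Big)=\tr\hat\rho\ln\Big(1+\frac1{|G|\hat\sigma}\Big)
 \le\tr\hat\rho\ln\Big(1+\frac1{\hat\rho}\Big)\le S(\hat\rho)+\ln2\le2\ln2\ .
\]
Since $X\ge0$, it follows that $w_0(x-R)\le S(\hat\sigma)\le w_0(x+R)+(1-w_0)\ell+2\ln2$. Now
$S(\hat\sigma)=a+O(1)$. Writing $\bar a=\lim a/\ell$ and $\bar x=\lim x/\ell$, we find
\begin{equation}\label{range}
 (1-t)\bar x\le\bar a\le(1-t)\bar x+t\ .
\end{equation}

If $\bar a$ is $0$ or $1$, then $\lim\delta_G(a)=0$ because $\delta_G(a)\le h_2(a/\ell)$. Otherwise take
$x'=x+O(1)$ with $\kappa_G(x')=\kappa$, and write $a=(1-t')x'+t'y$, with $y=0$ if $a\le x'$ and $y=\ell$
if $a>x'$. By \eqr{range}, $\lim t'\le t<\frac12$. The concave function $z\mapsto h_2(z)+(1-z)\kappa$ is
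at least $\lim\delta_G(a)$ at $z=\lim t'$ by \eqr{delta}. The same is true at $z=\frac12$, and hence at
$z=t$. In every case, therefore, $\lim\Delta\ge\lim\delta_G(a)$.

The sequence of groups and states was arbitrary. Together with Eqs.~(\ref{old}) and (\ref{attain}), this
proves our main result. {\it There is a function $\varepsilon(|G|)$, tending to zero as $|G|\to\infty$,
such that for every finite group $G$, every unitary representation of dimension $D$ and every state
$\hat\rho$,}
\begin{equation}\label{main}
 \NP(\hat\rho)+\NW(\hat\rho)\le\ln D-\max\Big\{S(\hat\rho),\
 \delta_G\big(\NP(\hat\rho)\big)-\varepsilon(|G|)\Big\}\ .
\end{equation}
{\it Conversely, for every $a\in[0,\ln|G|]$ the regular representation contains a pure state with
$\NP=a$ and $\NP+\NW\ge\ln D-\delta_G(a)-\varepsilon(|G|)$.}

For $G=\mathbb Z_p$ with $p$ prime, $\kappa_G=c$ on $(0,\ell)$. Concavity gives $h_2(t)+(1-t)c\ge c$ for
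$t\le\frac12$, and so
\begin{equation}
 \delta_G(a)=\min\{h_2(a/\ln p),\ 1-\ln2\}\ .
\end{equation}
The second term is the smaller for $a/\ln p$ between about $0.092$ and $0.908$. In the $p$-path
interferometer of Ref.~\cite{MJN} we have $D=p$, $\NW$ is the relative entropy of coherence, and $\NP$
is the accessible path information. Equation (\ref{main}) thus gives the asymptotic size of the failure
of saturation found there, for all measurements. Measuring in the position basis also shows that
$\Sh(|\psi|^2)+\Sh(|\tilde\psi|^2)-\ln p\ge\Delta$ for any unit vector $\psi$ on $\mathbb Z_p$. Hence the
Maassen--Uffink bound \cite{MU} improves by the sharp amount $1-\ln2-o(1)$ whenever
$\Sh(|\tilde\psi|^2)/\ln p$ lies in the same range.

For any solvable group a composition series gives $\delta_G\le1-\ln2$, but other groups can force a
larger deficit. For primes $p>11$ the simple group ${\rm PSL}_2(p)$ has least proper subgroup index
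$p+1$, by a classical result of Galois. So $\kappa_G=\infty$ between $0$ and $\ln(p+1)=\ell/3+O(1)$, and
$\delta_G(\ell/4)\to h_2(\frac14)\approx0.562$.

Our argument gives no explicit rate for $\varepsilon(|G|)$, so it supplies no numerical improvement for
a particular small group. Nor do we claim that \eqr{main} is optimal when a non-zero value of
$S(\hat\rho)$ is also prescribed.

\section{Acknowledgements}

The framework and \eqr{old} are due to Vaccaro \cite{V1,V2}, and several methods are adapted from
earlier work. The passage to a locally compact limit follows Hrushovski \cite{Hru} and Ref.~\cite{BGT},
and the compactness behind it is a form of the almost-periodicity of Croot and Sisask \cite{CS}. The
covering argument before \eqr{growth} is Ruzsa's (see \cite{Tao}). The decompositions by support and by
scale follow Lions' concentration-compactness method \cite{Lions}. Equation (\ref{pinch}) is a weighted
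form of Hayashi's pinching inequality \cite{Hay}, and bounding Hausdorff--Young constants through
subgroups goes back to Russo and Fournier \cite{FR}. The superpositions of the two extreme coset states
are the quantum pyramids of Ref.~\cite{ER}. Tao \cite{TaoEnt} found a similar appearance of a Gaussian
constant in the entropy of discrete sums.

\begin{thebibliography}{00}

\bibitem{Bohr} N. Bohr, Phys. Rev. {\bf 48}, 696 (1935).

\bibitem{WZ} W. K. Wootters and W. H. Zurek, Phys. Rev. D {\bf 19}, 473 (1979).

\bibitem{Eng} B.-G. Englert, Phys. Rev. Lett. {\bf 77}, 2154 (1996).

\bibitem{V1} J. A. Vaccaro, {\em Group theoretic formulation of complementarity}, arXiv:1012.3532.

\bibitem{V2} J. A. Vaccaro, Proc. R. Soc. A {\bf 468}, 1065 (2012).

\bibitem{CKW} P. J. Coles, J. Kaniewski, and S. Wehner, Nat. Commun. {\bf 5}, 5814 (2014).

\bibitem{B18} E. Bagan, J. Calsamiglia, J. A. Bergou, and M. Hillery, {\em A generalized wave-particle
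duality relation for finite groups}, arXiv:1803.04079.

\bibitem{B16} E. Bagan, J. A. Bergou, S. S. Cottrell, and M. Hillery, Phys. Rev. Lett. {\bf 116},
160406 (2016).

\bibitem{MJN} L. F. Melo, O. Jim\'enez, and L. Neves, {\em Multipath wave-particle duality with exact
quantification of which-path knowledge}, arXiv:2601.13083.

\bibitem{SW} K. P. Seshadreesan and M. M. Wilde, {\em Fidelity of recovery, geometric squashed
entanglement, and measurement recoverability}, arXiv:1410.1441.

\bibitem{Beck} W. Beckner, Ann. Math. {\bf 102}, 159 (1975).

\bibitem{BBM} I. Bia{\l}ynicki-Birula and J. Mycielski, Commun. Math. Phys. {\bf 44}, 129 (1975).

\bibitem{Four} J. J. F. Fournier, Pacific J. Math. {\bf 72}, 383 (1977).

\bibitem{Tao} T. Tao, Combinatorica {\bf 28}, 547 (2008); arXiv:math/0601431.

\bibitem{BGT} E. Breuillard, B. Green, and T. Tao, Publ. Math. IH\'ES {\bf 116}, 115 (2012);
arXiv:1110.5008.

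\bibitem{Iwa} K. Iwasawa, Ann. Math. {\bf 50}, 507 (1949).

\bibitem{MZ} D. Montgomery and L. Zippin, {\em Topological Transformation Groups} (Interscience, New
York, 1955).

\bibitem{MU} H. Maassen and J. B. M. Uffink, Phys. Rev. Lett. {\bf 60}, 1103 (1988).

\bibitem{Hru} E. Hrushovski, J. Amer. Math. Soc. {\bf 25}, 189 (2012).

\bibitem{CS} E. Croot and O. Sisask, Geom. Funct. Anal. {\bf 20}, 1367 (2010).

\bibitem{Lions} P.-L. Lions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1}, 109 (1984).

\bibitem{Hay} M. Hayashi, J. Phys. A {\bf 35}, 10759 (2002).

\bibitem{FR} J. J. F. Fournier and B. Russo, J. London Math. Soc. {\bf 16}, 283 (1977).

\bibitem{ER} B.-G. Englert and J. \v{R}eh\'a\v{c}ek, J. Mod. Opt. {\bf 57}, 218 (2010).

\bibitem{TaoEnt} T. Tao, Combin. Probab. Comput. {\bf 19}, 603 (2010).

\end{thebibliography}
\end{document}
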